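# Non-normal origamis of Mumford curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $p$-adic origami is a Mumford curve which covers a Tate curve $E_q$ and is unramified outside the origin. Kremer showed that the normal ones arise from $p$-adic triangle groups by glueing two ends. We remove the assumption of normality. For monodromy groups of order prime to $p$, the $p$-adic origamis over any Tate curve correspond bijectively to the square-tiled surfaces whose horizontal cylinders span a Lagrangian subspace of the homology. For arbitrary monodromy and degree $d$, a description by glueing holds whenever $|q|<(2d)^{-2d}$. Without such a hypothesis it fails for every $p$: the Mumford curves on an origami-curve can be confined to an arbitrarily small neighbourhood of any given $q$. We also determine all sets of places at which an origami-curve can contain Mumford curves.

## 1. Introduction

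By an origami we mean a connected covering $X\to E$ of an elliptic curve which is unramified outside the origin. Over the complex square torus this is a square-tiled surface $O$, and letting $E$ vary gives the origami-curve $C(O)$. An origami over $\mathbb C_p$ is called a *$p$-adic origami* if $X$ is a Mumford curve. Then $E$ is a Tate curve $E_q=\mathbb G_m/q^{\mathbb Z}$.

Kremer ([Kr], Theorem 5.1) proved that a normal $p$-adic origami of genus greater than one has the form $\Omega/\Gamma\to\Omega/G$, where $G$ is an HNN-extension of a $p$-adic triangle group of type $(a,a,b)$. In geometric terms, a covering of $\mathbb P^1$ with three branch points is glued to itself along annuli around two of them. The triangle groups were studied by Kato [Ka], and Hidalgo [Hi] found a complex counterpart of Kremer's theorem. Kremer also asks which origami-curves contain Mumford curves, and he matches some $p$-adic origamis with complex ones by comparing Galois groups. His method requires the group $G$, which is not available for a general non-normal covering.

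In Section 2 we attach to a square-tiled surface $O$ a Belyi covering $Y_O$ and, by glueing, origamis $O_q$ over Tate curves. They lie on $C(O)$. After some preparations in Section 3 we prove in Section 4 that a $p$-adic origami of degree $d$ over $E_q$ equals $O_q$ for a unique $O$ in each of the following cases:

- $p$ does not divide the order of the monodromy group;
- $|q|<(2d)^{-2d}$;
- the covering is normal.

In the first case the surfaces $O$ which occur are given by a simple combinatorial condition, independent of $p$ and $q$. In the last case we obtain the geometric form of Kremer's theorem together with the complex origami-curve. In Section 5 we deduce that an origami-curve contains Mumford curves either at all finite places of $\overline{\mathbb Q}$, or exactly at those above a finite set of primes of a number field. Every such set occurs.

One would like to have the description by glueing with no hypothesis at all. In Sections 6 and 7 we disprove this for every $p$ and every Tate curve. Given $q_0$ and $\varepsilon>0$, we construct a $p$-adic origami over $E_{q_0}$ such that all Mumford curves on its origami-curve lie over
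$$|q-q_0|<\varepsilon .$$
We do not list the $p$-adic origamis outside the three cases above, but this result shows that the list is different for any two Tate curves. It may be compared with Lepage's theorem [Le] that the tempered fundamental group of a punctured Tate curve over $\overline{\mathbb Q}_p$ determines $q$ up to Galois conjugation. Lepage uses coverings whose reductions have components of positive genus, whereas ours have to be Mumford curves.

## 2. Glueing origamis from Belyi coverings

We normalize $|p|=1/p$ and regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C$. Except in Theorem 5.1, an embedding $\overline{\mathbb Q}\to\mathbb C_p$ is fixed. Curves are smooth and projective unless stated otherwise. Coverings are finite and may be disconnected, and fibre products are normalized. Since $\mathbb P^1$ is simply connected, connected coverings of $\mathbb P^1$ with pairwise disjoint branch loci have a connected fibre product.

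The origamis of degree $d$ form a Hurwitz stack over $\overline{\mathbb Q}$, which is proper and étale over $\mathcal M_{1,1}$. Its components are the same over $\overline{\mathbb Q}$, $\mathbb C$ and $\mathbb C_p$, and they correspond to the $\mathrm{SL}_2(\mathbb Z)$-orbits of square-tiled surfaces (see [Mö], [HS]). We call the component $C(O)$ containing $O$ its *origami-curve*. Its image in the moduli space of curves is the curve considered in [Kr]. The monodromy group is constant along $C(O)$. If a connected affine curve is finite over $\mathcal M_{1,1}$ and carries a family of origamis, then by properness the members of the family fill out exactly one origami-curve.

A covering of $\mathbb G_m$, or of a domain $r<|t|<r'$ in it, is called *Kummer* if it is a disjoint union of coverings $z^m=t$. An isomorphism of Kummer coverings over such a domain extends uniquely to $\mathbb G_m$.

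A *Belyi covering* is a covering $\beta:Y\to\mathbb P^1$ unramified outside $0,1,\infty$. Near $0$ and $\infty$ it agrees with Kummer coverings $K_0$ and $K_\infty$ of $\mathbb G_m$. A *glueing datum* consists of $\beta$ and an isomorphism $\phi:K_\infty\to K_0$ over $\mathbb G_m$. These data are algebraic, and they are the same over $\overline{\mathbb Q}$, $\mathbb C$ and $\mathbb C_p$.

Now work over $\mathbb C$ or $\mathbb C_p$. Let $r_0,r_\infty\le1$ be maximal such that $\beta$ is Kummer over $0<|t|<r_0$ and over $1/r_\infty<|t|<\infty$. Let $0<|q|<r_0r_\infty$, and fix compatible roots $q^{1/m}$. They lift the multiplication by $q$ to every Kummer covering. The curve $E_q$ is obtained from
$$U=\{|q|/r_\infty<|t|<r_0/|q|\}$$
by identifying $q^{-1}A$ with $A=\{|q|/r_\infty<|t|<r_0\}$. We use $\phi$ and the roots of $q$ to identify the two ends of $\beta^{-1}(U)$ accordingly. The result is a covering of $E_q$ unramified outside the origin, and it is algebraic by GAGA.

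Over $\mathbb C$ we have $r_0=r_\infty=1$, and $q=e^{-2\pi}$ with its positive roots gives the square torus. The inverse operation is to cut a square-tiled surface along the horizontal mid-lines of its squares and to close the holes with discs (cf. [HS]). So square-tiled surfaces $O$ correspond to indecomposable glueing data. We write $\beta_O:Y_O\to\mathbb P^1$ for the Belyi covering of $O$.

Let $\sigma,\tau\in S_d$ be the horizontal and vertical permutations of $O$. The monodromy group of $\beta_O$ is $\langle\sigma,\tau\sigma\tau^{-1}\rangle$. Let $k$ be its number of orbits and $c$ the number of cycles of $\sigma$. The dual graph $\mathcal G(O)$ of the mid-lines has $k$ vertices and $c$ edges. Hence the genus $g$ of $O$ is $c-k+1$ plus the sum of the genera of the components of $Y_O$.

**Definition 2.1.** Following Forni [Fo], we call $O$ *Lagrangian* if its horizontal mid-lines span a subspace of dimension $g$ in the homology. Equivalently $g=c-k+1$, that is, all components of $Y_O$ are rational.

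We write $O_q$ for the origami over $\mathbb C_p$ obtained from the glueing datum of $O$. It is defined for $0<|q|<r_0r_\infty$. An origami over $E_q$ is *glued* if it is Kummer over some annulus $r<|t|<r'$ with $|q|\le r<r'\le1$.

**Proposition 2.2.** *Fix $q\in\mathbb C_p$ with $0<|q|<1$, together with its roots.*

*i) The map $O\mapsto O_q$ is a bijection from the square-tiled surfaces for which it is defined to the glued origamis over $E_q$, both taken up to isomorphism of coverings.*

*ii) The origami $O_q$ lies on $C(O)$.*

*Proof.* i) Let $f$ be Kummer over $A=\{r<|t|<r'\}$. Its pullback to $r<|t|<r'/|q|$ is Kummer over both ends, so it extends to a Belyi covering. The identification of the two ends gives $\phi$.

Suppose $f$ is also Kummer over $A'$. Its restriction to the smallest annulus containing $A$ and $A'$ extends in the same way to a covering of $\mathbb P^1$ branched only over $0$ and $\infty$, and is therefore Kummer. So the datum does not depend on $A$. This construction is inverse to glueing, and both respect disjoint unions.

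ii) We use formal patching as in Ihara–Nakamura [IN]. Write $q=s^N$, where $N$ is the order of $\sigma$. Consider a point above $0$ with ramification index $m$, and its partner above $\infty$. They have coordinates $z,z'$ with $z^m=t$ and $z'^m=1/t$, in which the glueing reads $zz'=s^{N/m}$. These equations extend both the complex and the $p$-adic family over $s=0$, as families of nodal curves mapping to the Tate curve.

Modulo any power of $s$, either family is the deformation which is trivial away from the nodes and is given by these equations at the nodes. The formal coordinates $z,z'$ are defined over $\overline{\mathbb Q}$. Grothendieck's existence theorem therefore gives one origami over $\overline{\mathbb Q}((s))$ of which both expansions at $s=0$ are base changes. Hence both families lie on the same component. The complex family contains $O$. ∎

## 3. Coverings of Berkovich curves

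We regard curves over $\mathbb C_p$ as Berkovich spaces. The genus of a connected curve is its first Betti number plus the sum of the genera of the residue fields at its points of type 2. We call a curve *degenerate* if all these residue fields are rational. This means that every component is $\mathbb P^1$ or a Mumford curve ([Be1], Ch. 4). By Lüroth's theorem, a curve covered by a degenerate curve is degenerate.

An étale Galois covering of degree prime to $p$ is trivial over a disc and Kummer over an annulus ([Be2], §6.3). By exhaustion it is also Kummer over a punctured disc.

The *support* of a covering $Z\to\mathbb P^1$ is the set of points of type 2 which have fewer preimages than the degree.

**Lemma 3.1.** *The fibre product of degenerate coverings of $\mathbb P^1$ with pairwise disjoint supports is degenerate.*

*Proof.* Over each point of type 2, all factors except at most one split completely. So every residue field of the fibre product occurs on one of the factors. ∎

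Fix a prime $\ell\ge3$ different from $p$, and put $\varpi=p^{-p/(p-1)}$. Let $R_m(a,b)$ be the rational covering $y^m=(x-a)/(x-b)$ of the $x$-line. Criteria of the following kind appear in Bradley [Br].

**Lemma 3.2.** *Let $a,b,c,e\in\mathbb C_p$ be distinct.*

*i) The support of $R_\ell(a,b)$ lies on the path $[a,b]$. If $[a,b]$ meets $[c,e]$, then the fibre product of $R_\ell(a,b)$ and $R_\ell(c,e)$ is not degenerate.*

*ii) The support of $R_p(a,b)$ lies in $|x-b|\le|a-b|/\varpi$. If*
$$\left|\frac{(c-e)(a-b)}{(c-b)(e-a)}\right|<\varpi,\tag{1}$$
*then $R_p(a,b)$ and $R_\ell(c,e)$ have disjoint supports. Otherwise their fibre product is not degenerate.*

*Proof.* i) The complement of $[a,b]$ is a union of open discs, over which the covering splits. If the paths meet, let $\eta$ be an endpoint of their intersection. The four points lie in at least three directions at $\eta$, with $a,b$ in different directions and likewise $c,e$. A residue field above $\eta$ therefore contains a Galois extension of a rational function field with ramification index $\ell\ge3$ over at least three points. Its genus is positive.

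ii) The series $u^{1/p}$ converges for $|u-1|<\varpi$. Taking $u=(x-a)/(x-b)$ gives the first statement. Now rescale $u$ so that $u(e)=1$. The left side of (1) is then $|u(c)-1|$. If (1) holds, $[c,e]$ lies in the disc $|u-1|<\varpi$, over which $R_p(a,b)$ splits.

Suppose (1) fails. The fibre product is obtained from the $y$-line by adjoining an $\ell$-th root of $(y^p-u(c))/(y^p-1)$. Reduce this function at the boundary point of $|y-1|\le p^{-1/(p-1)}$. The reduction has $p$ simple poles. It has $p$ simple zeros if $|u(c)-1|=\varpi$, and one zero of order $p$ otherwise. So the residue extension has at least three totally ramified points, and its genus is positive. ∎

We will use the *different* $\delta$ of a finite morphism of curves ([CTT], Sections 2 and 4). Its value at a point lies in $(0,1]$ and depends only on the extension of completed residue fields. It is continuous and piecewise monomial along segments, with breaks at points of type 2. For a map of annuli $t=t(z)$ of degree $m$, we have $\delta=|z\,t'(z)/t(z)|$ on the skeleton. The Laurent series $zt'/t$ has constant term $\pm m$, so on the skeleton
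$$|m|\le\delta\le1.\tag{2}$$
For a Kummer covering, $\delta=|m|$.

The next lemma is an explicit case of a theorem of Lütkebohmert [Lü] (see also Ramero [Ra]), and the proof uses his slope argument. Put $\rho_d=(2d)^{-d}$.

**Lemma 3.3.** *A covering $\beta$ of $\mathbb P^1$ of degree $d$ which is unramified over $0<|t|<1$ is Kummer over $0<|t|<\rho_d$. Consequently, if all branch points of a covering of degree $d$ lie in $|a|\le|x|\le|b|$, then its support lies in $\rho_d|a|\le|x|\le|b|/\rho_d$.*

*Proof.* Let $\Delta(r)=\sum m_y\log\delta(y)$, where $y$ runs over the points above the boundary point of $|t|\le r$, and $m_y$ is the local degree. This function is continuous and piecewise affine in $\log r$. By semistable reduction, for all but finitely many $r$ the preimage of a thin annulus around $|t|=r$ is a union of annuli. So (2) gives $-d\log d\le\Delta\le0$.

Take such an $r<1$ in $|\mathbb C_p^\times|$. On each of the annuli write $\beta^*(dt/t)=G(z)\,dz/z$, where $|z|$ increases with $|t|$ and $|G|$ is proportional to $|z|^\nu$. The slope of $\Delta$ is the sum of all these $\nu$.

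Let $V$ be a component of $\beta^{-1}(|t|\le r)$, with $b$ boundary annuli and $n$ points above $0$. Closing the annuli with discs gives a curve of some genus $g$. Computing the degree of its canonical bundle gives $2g-2=-n-\sum(\nu+1)$. So $V$ contributes $2-2g-b-n\le0$ to the slope, with equality only if $V$ is a disc and $n=1$.

Let $r_1<d^{-d}$. The slope cannot be at most $-1$ on all of $(r_1,1)$, so it vanishes at some $r>r_1$ as above. Then every $V$ is a disc $|z|\le1$ on which $\beta=az^mu(z)$, where $|a|=r$ and $u$ is a unit with $u(0)=1$. The function $m+zu'/u$ has no zero. Hence $zu'/u=m\sum_{j\ge1}a_jz^j$ with $|a_j|<1$.

The coefficients of $u^{1/m}=\sum b_jz^j$ satisfy $jb_j=\sum_i a_ib_{j-i}$, so $|j!\,b_j|\le1$ by induction. Thus $z_1=zu^{1/m}$ is a coordinate on $|z|<p^{-1/(p-1)}$, and $\beta=az_1^m$ there. Since $p^{-m/(p-1)}\ge2^{-d}$, the covering is Kummer over $0<|t|<2^{-d}r_1$. Now let $r_1$ tend to $d^{-d}$.

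For the last statement apply this at $0$ and at $\infty$. A Kummer covering which is unramified at the centre is split. ∎

## 4. The classification

We can now extend Kremer's theorem to coverings which need not be normal. Roots of $q$ are fixed as before.

**Theorem 4.1.** *Let $f:X\to E_q$ be an origami of degree $d$ over $\mathbb C_p$ which satisfies one of the following conditions:*

*a) $p$ does not divide the order of its monodromy group;*

*b) $|q|<(2d)^{-2d}$;*

*c) $f$ is normal and $X$ is a Mumford curve.*

*Then $f\cong O_q$ for a unique square-tiled surface $O$, and $f$ lies on $C(O)$. The curve $X$ is a Mumford curve if and only if every component of $Y_O$ is rational or a Mumford curve. In case a), and in case c) for $p>5$, this holds if and only if $O$ is Lagrangian.*

*Conversely, $O_q$ is defined for all $O$ and $q$ satisfying a) or b).*

*Proof.* The curve $O_q$ is glued from $\beta_O^{-1}(U)$, whose complement in $Y_O$ consists of discs. So $O_q$ is degenerate if and only if $Y_O$ is. By Proposition 2.2 it remains to show that $f$ is glued and to prove the last two assertions.

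a) The Galois closure of $f$ has degree prime to $p$, so $f$ is Kummer over $|q|<|t|<1$. Now let $O$ be any surface satisfying a). The monodromy group of $\beta_O$ also has order prime to $p$. Hence $r_0=r_\infty=1$, and the preimage of every residue disc of $\mathbb P^1$ is a disjoint union of open discs. Each component of $Y_O$ thus consists of one point with discs attached. Its first Betti number is zero, so it is degenerate if and only if it is rational.

b) By Lemma 3.3, $O_q$ is defined for every $O$ with $d$ squares, and these origamis are pairwise non-isomorphic. The étale fundamental group of the punctured curve $E_q$ is free profinite of rank two. So there are exactly as many origamis of degree $d$ over $E_q$ as there are surfaces $O$.

c) An isogeny of Tate curves is induced by a map $t\mapsto t^m$, so we may assume $g(X)>1$. Write $X=\Omega/\Gamma$ and $E_q=\Omega/G$, with $G\subset\mathrm{PGL}_2(\mathbb C_p)$ discontinuous ([GvdP], Ch. VII). As $f$ is normal, its different defines a function on the skeleton $\Sigma$ of $E_q$, which is a circle. Choose $y\in\Omega$ of type 2 above a point of $\Sigma$ where this function is maximal, and let $F$ be the finite stabilizer of $y$.

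Near $y$, the map $\Omega\to E_q$ is isomorphic to $\mathbb P^1\to\mathbb P^1/F$, which has at most three branch points. The two directions along $\Sigma$ correspond to two disjoint open discs in $\mathbb P^1/F$. One of them, $B'$, contains at most one branch point. Let $B$ be a disc above $B'$, let $m$ be the degree of $B\to B'$, and let $\nu$ be its number of critical points counted with multiplicity. Then $\nu\le m-1$.

Identify $B$ with $|z|<1$. Near the boundary, $\delta$ is proportional to $|z|^{1+\nu-m}$, so maximality at $y$ forces $\nu=m-1$. If $m>1$, the stabilizer of $B$ therefore has exactly one fixed point in $B$. It is cyclic, and $B\to B'$ is $z\mapsto z^m$ in suitable coordinates. In all cases the maximum of $\delta$ over $\Sigma$ equals $|m|$.

We still have to pass to the coordinate $t$. As $\Omega$ is simply connected, $\Omega\to E_q$ lifts to a unit $u\in\mathcal O(\Omega)^\times$. If $\log|u|$ has slope $m'\ne0$ on a segment, then that segment lies over $\Sigma$ with local degree $\pm m'$, and (2) gives $|m'|\le|m|$. So all slopes are divisible by the $p$-part $p^k$ of $m$.

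Taking slopes identifies $\mathcal O(\Omega)^\times/\mathbb C_p^\times$ with the group of integer currents on the tree of $\Omega$ ([vdP], §2). Hence $u$ is a $p^k$-th power. On a thin annulus at the boundary of $B$, its $p^k$-th root has slope $\pm m/p^k$, which is prime to $p$. So $u$ has an $m$-th root there. This annulus is therefore a Kummer covering of its image, and by normality so are its conjugates. Thus $f$ is glued.

The components of $Y_O$ are normal coverings of $\mathbb P^1$. If one of them were a Mumford curve, it would give an infinite $p$-adic triangle group. There is no such group for $p>5$ ([Kr], Theorem 4.8; [Ka]). ∎

In case c) with $g(X)>1$, the components of $Y_O$ are uniformized by a triangle group of type $(a,a,b)$, where $a=\operatorname{ord}\sigma$ and $b=\operatorname{ord}[\sigma,\tau]$. The glueing corresponds to Kremer's HNN-extension. Such an $O$ is Lagrangian exactly if $a=2$ or $(a,b)=(3,2)$, which are his dihedral and tetrahedral cases.

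**Corollary 4.2.** *For every $q$, the map $O\mapsto O_q$ is a bijection between Lagrangian square-tiled surfaces and $p$-adic origamis over $E_q$, both with monodromy group of order prime to $p$. For $p>d$ this gives all $p$-adic origamis of degree $d$. The graph $\mathcal G(O)$ is a skeleton of $O_q$, and a cycle of $\sigma$ of length $m$ corresponds to an annulus of modulus $|q|^{1/m}$.*

*Proof.* This is case a) of the theorem, together with the description of $Y_O$ in its proof. ∎

**Example 4.3.** The exponent in b) is optimal up to a constant factor, already in genus two. Let $N>2$ be a power of $p$, and put
$$c=N^N/(N-1)^{N-1},\qquad q=c^2,\qquad \beta=c\,x(1-x)^{N-1}.$$
Then $\beta$ is a Belyi map and $|c|=N^{-N}$. It is Kummer with degrees $1$ and $N-1$ over $0<|t|<|c|$. It is Kummer of degree $N$ over $|t|>2^N$, since $(1-1/x)^{1/N}$ converges for $|x|>2N$.

Glue the part of $\beta$ over $|t|>|q|^{3/2}$ to the part of $q^2/\beta$ over $|t|<|q|^{1/2}$. The result is Kummer of degree $N$ near $|t|=|q|^{-1/2}$ and near $|t|=|q|^{5/2}$. Glueing there gives a covering of $E_{q^3}$, simply branched over $1$ and $q^2$. It is made of open subsets of $\mathbb P^1$. So its composite with $E_{q^3}\to E_q$ is a $p$-adic origami of genus two and degree $d=3N$, with $|q|=(d/3)^{-2d/3}$.

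Over $|q|^{1/2}<|t|<1$, the different of $\beta$ is $|(1-Nx)/(1-x)|=1/|x|$, which is nowhere locally constant. The same holds for $q^2/\beta$ over $|q|^2<|t|<|q|^{3/2}$. These two intervals cover the skeleton of $E_q$ up to two points. Hence the origami is not glued.

## 5. Places with Mumford curves

We first describe a source of origamis, adapting a fibre product construction of Möller [Mö]. Let $M\ge7$ be prime, and let $P$ be a point of order $M$ on an elliptic curve $E'$. Let $x:E'\to\mathbb P^1$ be a Weierstrass coordinate. The points $x_i=x(iP)$, for $1\le i\le(M-1)/2$, are distinct and are not branch points of $x$. If a connected covering $Z\to\mathbb P^1$ is branched only over them, then
$$Z\times_{\mathbb P^1}E'\longrightarrow E'\longrightarrow E'/\langle P\rangle\tag{3}$$
is an origami. On a Tate curve $E'=E_Q$ we take
$$x(u)=\sum_{j\in\mathbb Z}\frac{Q^ju}{(1-Q^ju)^2}.\tag{4}$$
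For $|Q|^{1/2}<|u|<1$ we have $|x(u)/u-1|\le\max(|u|,|Q/u^2|)<1$. Hence $|x(u)|=|u|$ there, and $E'\to\mathbb P^1$ splits over $|Q|^{1/2}<|x|<1$.

Let $\mathcal P(O)$ be the set of finite places of $\overline{\mathbb Q}$ at which $C(O)$ contains a Mumford curve. We say that a set of places is *of finite type* if it consists of all places above a finite set of primes of some number field.

**Theorem 5.1.**

*i) If the $\mathrm{SL}_2(\mathbb Z)$-orbit of $O$ contains a Lagrangian surface, then $\mathcal P(O)$ contains all finite places.*

*ii) Otherwise $\mathcal P(O)$ is of finite type. Its residue characteristics divide the order of the monodromy group, and they are at most $5$ if $O$ is normal.*

*iii) Every set of finite type equals $\mathcal P(O)$ for some $O$.*

*Proof.* Part i) follows from case b) of Theorem 4.1. The statements on residue characteristics in ii) follow from cases a) and c). The component $C(O)$ is defined over a number field $K$, so $\mathcal P(O)$ is stable under $\mathrm{Gal}(\overline{\mathbb Q}/K)$. This proves ii).

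For iii), let $S$ be a finite set of primes of a number field $K$. As the class number is finite, some $j\in K$ has negative valuation exactly at the primes in $S$. The elliptic curve $Z$ with invariant $j$ is degenerate exactly at the places above $S$.

Choose a Belyi map on $Z$, take $M=7$, and move the branch points to $x_1,x_2,x_3$. Then (3) is a family over the modular curve $Y_1(7)$, so it fills out an origami-curve. Every member covers $Z$, so none is a Mumford curve at a place not above $S$.

At a place above $S$, take $E'=E_{q^7}$ and $P=q$. Then $|x_i|=|q|^i$. By Lemma 3.3 the support of $Z$ lies in $|q|^{7/2}<|x|<1$ for small $q$. Lemma 3.1 shows that this member is a Mumford curve. ∎

## 6. Coverings with four branch points

We now construct families of coverings of $\mathbb P^1$ which are degenerate only when the fourth branch point is close to a prescribed value.

Let $\mathcal B$ be the set of non-constant $h\in\overline{\mathbb Q}(z)$ which are unramified outside $\{0,1,\infty\}$ and map this set into itself. It is closed under composition. It contains $1-z$ and $z^m$, as well as
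$$\lambda_m=1-(1-z)^m,\qquad \psi_n=c_nz(1-z)^n\quad\text{with } c_n=(n+1)^{n+1}/n^n .$$

**Lemma 6.1.** *Let $D'\subset D$ be closed discs in $0<|z|<1$ with radii in $|\mathbb C_p^\times|$. Let $b\in\mathbb C_p$ and $\varepsilon>0$. Then some $h\in\mathcal B$ satisfies $|h-b|<\varepsilon$ on $D$ and takes the value $b$ on $D'$.*

*Proof.* Let $\mathcal A$ be the closure of $\mathcal B\cap\mathcal O(D)$ for the supremum norm. If $0\ne F\in\mathcal A$ and $h\in\mathcal B$ has no pole on $|z|\le\|F\|$, then $h(F)\in\mathcal A$. The set
$$\mathcal S=\{F:\ tF\in\mathcal A\text{ for all }t\in\mathbb Q_p^\times\}$$
is a closed subset of $\mathcal A$ and is stable under $\mathbb Q_p^\times$. We proceed in four steps.

*Step 1: If $F_k\in\mathcal A$, $t_k\in\mathbb Q_p^\times$, $t_k\to0$ and $F_k/t_k\to F\neq0$, then $F\in\mathcal S$.* As the $t_k$ may be rescaled, it suffices to show $F\in\mathcal A$. For each $k$ choose a power $n$ of $p$ with $|c_nt_k|\ge1$. Then choose a positive integer $m$ with $|c_nmt_k-1|<1/k$. We have $|\binom mj|\le j\,|m|$. For $\|F_k\|\le1/2$ this gives
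$$\|\psi_n(\lambda_m(F_k))-c_nmF_k\|\le2\,|c_nm|\,\|F_k\|^2=2\,\|F_k\|^2/|t_k| .$$
The right side tends to zero, and $c_nmF_k\to F$.

*Step 2: If $F\in\mathcal A$ is non-constant and $\|F-1\|<1$, then $\log F\in\mathcal S$.* Apply Step 1 to $F_k=1-F^{p^k}$ and $t_k=-p^k$.

In particular $F=\log(1-z^n)$ lies in $\mathcal S$. Take $n$ with $\|z^n\|<1/p$, so that $F$ has no zero on $D$. Fix $z_0\in D'$. Then $\|F/F(z_0)-1\|<1$, and $G=\log(F/F(z_0))$ is non-constant with $G(z_0)=0$.

*Step 3: $b'+G\in\mathcal S$ for every $b'\in\mathbb C_p$.* Let $a\in\overline{\mathbb Q}^\times$. By Belyi's theorem [Bel] there is a non-constant $g\in\mathbb Q(z)$ which maps $0,a,\infty$ and all its critical points into $\{0,1,\infty\}$. We may assume $g(0)=0$. Then $g=cz^e+\dots$ with $c\in\mathbb Q^\times$, and $g(az)\in\mathcal B$. After replacing $g$ by a power, we have $|p^{-j}(aF(z_0))^e-1|<1$ for some $j\in\mathbb Z$.

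Step 1, applied to $g(ap^kF)$ and $t_k=cp^{ke}$, gives $(aF)^e\in\mathcal S$. Step 2, applied to $p^{-j}(aF)^e$, then gives
$$\log(aF(z_0))+G\in\mathcal S,$$
where $\log p=0$. The map $\log:\mathbb C_p^\times\to\mathbb C_p$ is continuous and surjective, so these constants are dense in $\mathbb C_p$.

*Step 4.* By Step 3 we have $b+tG\in\mathcal A$ for all $t\in\mathbb Q_p^\times$. Choose $t$ with $\|tG\|<\varepsilon$, and then $h\in\mathcal B$ with $\|h-b-tG\|<\sup_{D'}|tG|$. Then $\|h-b\|<\varepsilon$. Moreover $h-b$ has as many zeros on $D'$ as $G$, hence at least one. ∎

In the next proposition we branch a covering at a moving point on the source of a Belyi map. This idea is due to Diaz, Donagi and Harbater [DDH].

**Proposition 6.2.** *Let $0<\varepsilon<|b|<1$. There exist a Belyi map $H:\mathbb P^1\to\mathbb P^1$, an open set $W\subset\mathbb C_p$, and an algebraic family of connected coverings $Z_\xi\to\mathbb P^1$, defined for $H(\xi)\notin\{0,1,\infty\}$, such that:*

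*i) $Z_\xi$ is unramified outside $0,1,\infty,H(\xi)$;*

*ii) $Z_\xi$ is degenerate if and only if $\xi\in W$;*

*iii) $b\in H(W)\subset\{|z-b|<\varepsilon\}$.*

*Proof. Step 1: A Belyi map which sends an annulus into a disc.* Put
$$a_1=p^{-5},\qquad a_2=-p^{-5}(1-p^5+p^{10}),\qquad a_3=p^{-10}.$$
Then $a_1a_2+a_1a_3+a_2a_3=-1$, so $\prod(z-a_i)$ takes the same value at $1$ and at $-1$. For a suitable non-zero integer $N$, the form
$$\omega=\frac{N\,dz}{(z^2-1)(z-a_1)(z-a_2)(z-a_3)}$$
therefore has non-zero integer residues $k,-k,k_1,k_2,k_3$ at $1,-1,a_1,a_2,a_3$, with $k_1+k_2+k_3=0$ and $k_3<0$. Put
$$h_0=\Big(\frac{z-1}{z+1}\Big)^k\prod_i(z-a_i)^{k_i}.$$
The form $dh_0/h_0=\omega$ vanishes only at $\infty$, and $h_0(\infty)=1$. So $h_0$ is a Belyi map.

The number $c=\prod(-a_i)^{k_i}$ has $|c|=p^{5k_3}<1$. On $p\le|z|\le p^4$ we have $|h_0/c-1|\le1/p$. Thus $h_0$ maps this annulus into the disc $D=\{|z-c|\le|c|/p\}$, which lies in $0<|z|<1$.

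*Step 2: Two copies of the annulus.* The map $z=a_3(1-w^2)$ is branched over $a_3$ and $\infty$. Hence $h_1(w)=h_0(a_3(1-w^2))$ is an even Belyi map. On $|z|<p^8$ the series $w(z)=\sqrt{1-z/a_3}$ converges. It multiplies all distances by $|2a_3|^{-1}$, and its image is an open disc $B$ disjoint from $-B$. Let $w_1,w_2,w_3,w_4\in B$ be the images of $1,-1,a_1,a_2$.

Put $\theta=\varpi/|2|$, so that $p^{-3/2}\le\theta\le p^{-1}$. Define
$$W=\{w(z):\ \theta^{-1}<|z|<\theta p^5\}.$$
Then $h_1(W)$ is a non-empty open subset of $D$. Apply Lemma 6.1 with a disc $D'\subset h_1(W)$, and put $H=h\circ h_1$. This is an even Belyi map satisfying iii).

*Step 3: The family.* Let $Z_\xi$ be the fibre product over the $w$-line of
$$R_p(w_3,w_4),\quad R_\ell(\xi,w_1),\quad R_p(-w_1,-w_2),\quad R_\ell(-\xi,-w_3),$$
and map it to $\mathbb P^1$ by $H$. The map $H$ sends $0$, $\infty$ and all $\pm w_i$ into $\{0,1,\infty\}$. So the eight branch points are distinct, $Z_\xi$ is connected, and i) holds.

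Suppose $Z_\xi$ is degenerate. Then (1) holds for the first two factors and for the last two. Since $|a_1-a_2|=|2|p^5$, the first of these conditions reads $|\xi-w_1|<\theta|\xi-w_4|$. It is equivalent to $\xi=w(z)$ with $|z|<\theta p^5$. Given this, the second condition reads $|2|/|z+1|<\varpi$, which is equivalent to $|z|>\theta^{-1}$. Hence $\xi\in W$.

Conversely, let $\xi\in W$. Both conditions then hold, so each of the two pairs has disjoint supports. By Lemma 3.2 and $p^5/\theta<p^8$, the supports of the first pair lie in $B$ and those of the second pair in $-B$. Lemma 3.1 shows that $Z_\xi$ is degenerate. ∎

## 7. When glueing is not enough

It remains to transfer Proposition 6.2 to origamis. We let the fourth branch point be a cross-ratio of torsion points. Additional cyclic coverings will ensure that Mumford curves occur above only one of the cuspidal discs of the modular curve.

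**Theorem 7.1.** *Let $p$ be any prime, let $q_0\in\mathbb C_p$ with $0<|q_0|<1$, and let $\varepsilon>0$. There is a $p$-adic origami over $E_{q_0}$ such that every $p$-adic origami on its origami-curve has as base a Tate curve $E_q$ with $|q-q_0|<\varepsilon$.*

*Proof.* We may assume $\varepsilon<|q_0|$. Apply Proposition 6.2 to $b=q_0/(1+q_0)^2$. Let $\rho$ be the constant of Lemma 3.3 for the degree of $Z_\xi\to\mathbb P^1$. As $H(W)$ is open, we can choose $n\ge4$ with
$$\{|z-b|\le|q_0|^n\}\subset H(W)\qquad\text{and}\qquad|q_0|^{n-3}<\rho .\tag{5}$$
Choose a prime $M>12n+9$ different from $p$. Let $I$ be the set of even integers $i$ with $2n\le i\le(M-3)/2$. Then $\#I\ge(M-1)/4-n$.

*Step 1: The family.* For $(E',P)\in Y_1(M)$ we use the notation of Section 5. The Möbius transformation
$$\gamma(x)=\frac{(x_n-x_{n+1})(x_{n+2}-x)}{(x_n-x_{n+2})(x_{n+1}-x)}$$
sends $x_n,x_{n+1},x_{n+2}$ to $1,\infty,0$. Put $\mu=\gamma(x_{n+3})$. Since $\mu\notin\{0,1,\infty\}$, the triples $(E',P,\xi)$ with $H(\xi)=\mu$ form a finite étale covering $T$ of $Y_1(M)$.

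For such a triple let $X$ be the fibre product over the $x$-line of
$$E',\qquad\gamma^*Z_\xi,\qquad R_\ell(x_i,x_{i+1})\quad(i\in I).$$
These coverings have pairwise disjoint branch loci. So by (3), $X$ is an origami over $E'/\langle P\rangle$. The members over any one component of $T$ fill out an origami-curve. It therefore suffices to find a degenerate member over $E_{q_0}$, and to show that all degenerate members lie over $|q-q_0|<\varepsilon$.

Consider the points $E'=E_{q^M}$, $P=q$, for which $E'/\langle P\rangle=E_q$. By (4) we have $x_i\in q^i(1+q^n\mathbb Z[[q]])$ for $n\le i\le n+3$. At these points $\mu$ is therefore given by a power series
$$\mu(q)\in\frac{q}{(1+q)^2}+q^n\mathbb Z[[q]].\tag{6}$$
It has integer coefficients and leading term $q$, so it is an isometry of the open unit disc. By (5) we have $\mu(q_0)\in H(W)$.

*Step 2: A Mumford curve.* Take $q=q_0$, and take $\xi\in W$ with $H(\xi)=\mu(q_0)$. All factors of $X$ are degenerate, and $|x_i|=|q_0|^i$. Their supports are located as follows.

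- By Lemma 3.3 and (5), the support of $\gamma^*Z_\xi$ lies in $|q_0|^{2n}<|x|<1$.
- The support of $R_\ell(x_i,x_{i+1})$ lies in $|q_0|^{i+1}\le|x|\le|q_0|^i$.
- The support of $E'$ avoids $|q_0|^{M/2}<|x|<1$.

So the supports are pairwise disjoint, and $X$ is a Mumford curve by Lemma 3.1.

*Step 3: The location of all Mumford curves.* Let $X$ be any degenerate member. Then $E'$ is a Tate curve $E_Q$, and $\xi\in W$. By Lemma 3.2 i), the paths $[x_i,x_{i+1}]$ with $i\in I$ are pairwise disjoint.

Suppose $P$ is represented by a root of unity $\zeta$. By (4), $x_i$ reduces to $1/(\zeta^i+\zeta^{-i}-2)$. These residues are distinct because $M\ne p$. So all the paths pass through the Gauss point, which is a contradiction.

Replacing $P$ by $-P$ changes nothing. We may therefore represent $P$ by some $q$ with $q^M=Q^k$ and $1\le k\le(M-1)/2$. Then $|x_i|=|Q|^{\nu_i/M}$, where $\nu_i$ is the distance from $ki$ to $M\mathbb Z$. The $\nu_i$ are distinct integers in $[1,(M-1)/2]$. Since the paths are disjoint, so are the closed intervals with endpoints $\nu_i,\nu_{i+1}$ for $i\in I$.

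Modulo $M$, the difference $\nu_i-\nu_{i+1}$ is $\pm k$ or $\pm k(2i+1)$. If $k\ne1$, it equals $\pm1$ for at most two values of $i$, and all other intervals contain at least three integers. This gives $3\,\#I-2\le(M-1)/2$, hence $M\le12n+9$, contrary to the choice of $M$.

Thus $k=1$. The base of $X$ is then $E_q$, and $\mu(q)=H(\xi)\in H(W)$. By (6) and Proposition 6.2 iii) we obtain $|q-q_0|=|\mu(q)-\mu(q_0)|<\varepsilon$. ∎

**Corollary 7.2.** *Let $p$ be any prime.*

*i) Over every Tate curve there is a $p$-adic origami which is not glued. It can be chosen such that $Y_O$ is non-degenerate for every square-tiled surface $O$ on its origami-curve.*

*ii) A Tate curve over $\mathbb C_p$ is determined by the set of origami-curves on which its $p$-adic origamis lie.*

*Proof.* For i), take $\varepsilon<|q_0|$ in Theorem 7.1. Suppose $Y_O$ were degenerate for some $O$ on the resulting curve. Then the $O_q$ would be Mumford curves on it for all small $q$, contradicting the theorem. By Proposition 2.2 the curve therefore contains no glued $p$-adic origami.

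For ii), given $q_1\ne q_0$, take $\varepsilon<|q_1-q_0|$. ∎

By Corollary 4.2, the part of the set in ii) with monodromy of order prime to $p$ is the same for all Tate curves. The parameter $q$ is thus detected entirely by origamis whose monodromy group has order divisible by $p$.
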